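\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\Om}{\mathfrak{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mlog}{\mu_{\log}}
\newcommand{\Ulog}{U_{\log}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{Le}{Lemma}[section]
\newtheorem{Def}[Le]{Definition}
\newtheorem{Th}[Le]{Theorem}
\newtheorem{Cor}[Le]{Corollary}
\newtheorem{Prop}[Le]{Proposition}
\newtheorem{Rem}[Le]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The sharp John--Nirenberg constant depends on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
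\maketitle

\begin{abstract}
We show that sharp one-dimensional inequalities for $\BMO$ and $A_p$ do not transfer to high dimensions. If $n$ is large, the best exponent in the John--Nirenberg inequality for cubes in $\R^n$ is strictly smaller than Korenovskii's constant $2/e$. The exponent drops in the same way for each of the $\BMO_p$ norms, and so does the Reverse H\"older exponent of each Muckenhoupt class.
\end{abstract}

\section{Preliminaries and statement of the results}
\subsection{The $\BMO$ space and the John--Nirenberg constant}
All cubes have sides parallel to the axes. We write $\ell(Q)$ for the side length of a cube $Q$ and $\av{\vf}{Q}$ for the average of $\vf$ over it. The space $\BMO(\R^n)$ is defined by any of the equivalent seminorms
\begin{equation*}
\|\vf\|_{p,\R^n}=\sup_Q\av{|\vf-\av{\vf}{Q}|^p}{Q}^{1/p},\qquad p\in[1,\infty),
\end{equation*}
the classical choice being $p=1$. If only the subcubes of a fixed cube $Q_0$ are used, we write $\|\vf\|_{p,Q_0}$. The John--Nirenberg inequality~\cite{JN} states that
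\begin{equation}\label{JN}
\frac1{|Q|}\big|\{x\in Q\mid |\vf(x)-\av{\vf}{Q}|\geq\lambda\}\big|\leq C_1\exp\Big(-\frac{C_2\lambda}{\|\vf\|_{p,\R^n}}\Big).
\end{equation}
The \emph{John--Nirenberg constant} $C_p(n)$ is the supremum of those $C_2$ for which \eqref{JN} holds with some $C_1$, which may depend on $n$, $p$, and $C_2$. Adding dummy variables shows that $C_p(n)$ does not increase with $n$.

In dimension one the logarithm is extremal:
\begin{equation}\label{OneDim}
C_p(1)=\Big(\int_0^1|1+\log x|^p\,dx\Big)^{1/p},\qquad\text{in particular,}\quad C_1(1)=\frac2e,\quad C_2(1)=1.
\end{equation}
For functions on an interval this was proved by Korenovskii~\cite{Kor} when $p=1$, and by Slavin and Vasyunin \cite{SV,Slavin,SV2} when $p>1$. Stolyarov and Zatitskiy~\cite{SZ} carried the result to the line and the circle by their transference principle.

For $n\geq2$ the value of $C_p(n)$ is not known, and there have been reasons to expect that it equals $C_p(1)$. The constant $2/e$ is valid in every dimension if cubes are replaced with all rectangular boxes (see~\cite{KorBook}). The sharp one-dimensional integral estimates for the quadratic seminorm and for $A_p$ are valid in every dimension if cubes are replaced with heat or Poisson kernels (see~\cite{SlZ}). Work on cubes has concentrated on lower bounds. Wik~\cite{Wik} proved $C_1(n)\gtrsim n^{-1/2}$, and Cwikel, Sagher, and Shvartsman~\cite{CSS} studied whether there is a bound independent of $n$. We know of no earlier upper bound better than $C_p(n)\leq C_p(1)$.

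\begin{Th}\label{BMOTheorem}
There is an absolute constant $n_0$ such that $C_p(n)<C_p(1)$ for all $n\geq n_0$ and all $p\in[1,\infty)$. In particular\textup, $C_1(n)<2/e$ and $C_2(n)<1$.
\end{Th}

The proof of Korenovskii's theorem rests on the theorem of Klemes~\cite{Klemes}: the non-increasing rearrangement $\vf^*$ of a function on an interval has no larger $\BMO$ seminorm than $\vf$. For cubes in $\R^n$, Burchard, Dafni, and Gibara~\cite{BDG} proved such a bound with the factor $O(\sqrt n)$. The factor $1$ is impossible. Below, $\vf^*$ is rescaled to $[0,1]$.

\begin{Cor}\label{Rearr}
If $n\geq n_0$ and $p\in[1,\infty)$\textup, there are a bounded function $\vf$ on $\R^n$ and a cube $Q$ such that $\|(\vf|_Q)^*\|_{p,[0,1]}>\|\vf\|_{p,\R^n}$.
\end{Cor}

If the function is defined on a cube only, an elementary example exists already in the plane.

\begin{Prop}\label{Square}
If $n\geq2$ and $p\in[1,2]$\textup, there is a step function $\vf$ on $[0,1]^n$ such that $\|\vf^*\|_{p,[0,1]}>\|\vf\|_{p,[0,1]^n}$.
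\end{Prop}

\begin{Rem}
Our $n_0$ is very large and the gap $C_p(1)-C_p(n_0)$ that we obtain is very small. We estimate neither. We do not compute $C_p(n)$\textup, and we do not decide whether $C_p(2)=C_p(1)$.
\end{Rem}

\subsection{Reverse H\"older inequality}
For a weight $w$ on $\R^n$ and $p\in(1,\infty)$, set
\begin{equation*}
[w]_{A_p}=\sup_Q\av{w}{Q}\av{w^{-\frac1{p-1}}}{Q}^{p-1},\qquad [w]_{A_\infty}=\sup_Q\av{w}{Q}e^{-\av{\log w}{Q}}.
\end{equation*}
Given $C>1$, let $q(p,C,n)$ be the supremum of those $q$ for which the ratio $\av{w^q}{Q}^{1/q}/\av{w}{Q}$ is bounded over all cubes and all weights with $[w]_{A_p}\leq C$. In dimension one power weights are extremal (see~\cite{Vasyunin} for the interval and~\cite{SZ} for the line). That is, $q(p,C,1)=1/\beta$, where $\beta\in(0,1)$ solves
\begin{equation}\label{beta}
\frac1{1-\beta}\Big(1+\frac{\beta}{p-1}\Big)^{1-p}=C,\qquad\text{or}\quad\frac{e^{-\beta}}{1-\beta}=C\ \text{ if }p=\infty.
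\end{equation}

\begin{Th}\label{ApTheorem}
With the same $n_0$\textup, we have $q(p,C,n)<q(p,C,1)$ for all $n\geq n_0$\textup, $p\in(1,\infty]$\textup, and $C>1$.
\end{Th}

\subsection{Functions on the torus}
Both theorems follow from one statement about periodic functions, so they hold on a cube and on the torus as well. A function on $\R^n$ is called \emph{periodic} if it has the same period in all the variables. Its mean $\av{\vf}{}$ and its distribution $\mu_\vf$ are computed over a period cube.

For a probability measure $\mu$ on $\R$ with mean $m$ and a convex function $\Phi\colon\R\to\R$, put
\begin{equation*}
O_\Phi(\mu)=\int\Phi(y-m)\,d\mu(y),\qquad\text{and let}\quad [\vf]_\Phi=\sup_Q\av{\Phi(\vf-\av{\vf}{Q})}{Q}.
\end{equation*}
Let $\mlog$ be the distribution of $-1-\log x$ on $[0,1]$. It has mean zero and density $e^{-y-1}$ on $[-1,\infty)$. We call a convex function $\Phi$ \emph{admissible} if it is $C^1$ on $(-\infty,0)$, the measure $\Phi''$ gives positive mass to $[0,\infty)$, and $O_\Phi(\mlog)<\infty$. Examples are $|y|^p$ with $p\geq1$, and $e^{\beta y}$ with $\beta<1$, $\beta\ne0$.

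\begin{Th}\label{Main}
There is an absolute constant $n_0$ with the following property. For any finite family $\F$ of admissible functions\textup, there are $c>0$ and bounded periodic functions $\vf_N$ on $\R^{n_0}$ with mean zero such that
\begin{equation*}
[\vf_N]_\Phi\leq O_\Phi(\mlog)-c\quad\text{for all }\Phi\in\F\text{ and all }N,\qquad\text{and}\qquad\av{e^{\vf_N}}{}\to\infty.
\end{equation*}
\end{Th}

The proof perturbs the one-dimensional extremal. One can build $\mlog$ by repeatedly attaching small masses below the left end of the support. To second order, attaching mass $\sigma X$ at average depth $\sigma d$ does not raise the oscillation if $Y\leq X^2$, where $Y=2Xd$. We look for a periodic arrangement of masses whose averages over all cubes obey this inequality, but which violates it when the masses are sorted by depth.

Two ideas make this possible. The first is resonance. The average of a plane wave over a cube of side $t$ contains one oscillating factor for each coordinate. With many coordinates, a wave can be made noticeable to cubes of a prescribed size and invisible to slightly larger and slightly smaller cubes. This has no analog for the heat kernel. The second idea is a threshold: a suitable Riesz product has average close to $1$ on cubes above a prescribed size and close to $0$ on cubes below it, apart from exceptional cubes that can be dealt with cheaply.

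The scheme of gluing distributions that lie in a non-convex set of measures comes from~\cite{SZ0,SZ}; the latter paper credits the use of homogenization to Nazarov. In spirit, our example is related to \v Sver\'ak's~\cite{Sverak}, where a superposition of plane waves does better than all laminates. Periodic structures in high dimensions were used against cubes by Aldaz~\cite{Aldaz}, for the maximal function. The mechanism behind the threshold is that of Kakutani's dichotomy for product measures.

Section~\ref{S2} contains the gluing lemma. Section~\ref{S3}, the main part of the paper, constructs the arrangement of masses. In Section~\ref{S4} we iterate it and prove Theorem~\ref{Main}, and in Section~\ref{S5} we draw the consequences. Proposition~\ref{Square} is proved in the appendix.

\section{Constructing functions from fields of measures}\label{S2}
Fix $n$, a finite family $\F$ of convex functions, and numbers $B_\Phi$. Let $\Om$ be the set of finitely supported probability measures $\mu$ on $\R$ such that $O_\Phi(\mu)\leq B_\Phi$ for all $\Phi\in\F$. Distances between measures are taken in the Kantorovich metric. The functionals $O_\Phi$ are Lipschitz in this metric on the measures supported in a fixed bounded interval.

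\begin{Def}
A measure $\mu\in\Om$ is \emph{attainable} if for every $\eps>0$ there is a periodic function $\vf$ on $\R^n$\textup, with values in the convex hull of $\supp\mu$\textup, such that $\mu_\vf$ is $\eps$-close to $\mu$ and $[\vf]_\Phi\leq B_\Phi+\eps$ for all $\Phi\in\F$.
\end{Def}

Delta measures in $\Om$ are attainable, and so are translates of attainable measures. A \emph{field} is a periodic map $x\mapsto\nu_x$ from $\R^n$ to the probability measures on a fixed finite subset of $\R$. We require that a period cube splits, up to a null set, into finitely many open boxes on each of which the map is uniformly continuous.

\begin{Le}\label{Gluing}
Suppose all values of a field $\nu$ are attainable and $\av{\nu}{Q}\in\Om$ for every cube $Q$. Then the mean $\av{\nu}{}$ is attainable.
\end{Le}

\begin{proof}
Fix $\eps>0$. Split a period cube into boxes $S$ on each of which $\nu$ varies by at most $\eps$. For each $S$, choose a $1$-periodic function $\vf_S$ that attains one of the values of $\nu$ on $S$ up to $\eps$. Let $\mu_S$ and $m_S$ be its distribution and mean. Put $\mu_x=\mu_S$ for $x\in S$ and extend periodically. Then
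\begin{equation}\label{StepField}
O_\Phi(\av{\mu}{Q})\leq B_\Phi+O(\eps)\quad\text{for every cube }Q.
\end{equation}
Take Lipschitz functions $\chi_S$ with values in $[0,1]$, compactly supported in $S$, and equal to $1$ on a set of measure at least $(1-\eps)|S|$. For large $R$, define
\begin{equation*}
\vf(x)=m_S+\chi_S(x)\big(\vf_S(Rx)-m_S\big),\qquad x\in S,
\end{equation*}
and extend periodically. The values of $\vf$ lie in the convex hull of $\supp\av{\nu}{}$. We will use the following consequence of convexity. If $\xi$ is a bounded random variable with mean $m$, then
\begin{equation}\label{Damping}
\E\Phi\big(m+\chi(\xi-m)-u\big)\leq\E\Phi(\xi-u),\qquad\chi\in[0,1],\ u\in\R.
\end{equation}
Choose $r>0$ so that each cube with side at most $r$ that meets $\supp\chi_S$ lies in $S$, and $\chi_S$ varies by at most $\eps$ on it.

\paragraph{The case of small cubes.} Let $\ell(Q)\leq r$. If $Q$ meets none of the supports, then $\vf(x)$ is the mean of $\mu_x$ on $Q$, and we apply \eqref{Damping} with $\chi=0$ and then \eqref{StepField}. Otherwise $\vf$ differs on $Q$ by $O(\eps)$ from $m_S+\chi(\vf_S(Rx)-m_S)$ with a constant $\chi$, and we apply \eqref{Damping} and the bound on $[\vf_S]_\Phi$. In both cases $\av{\Phi(\vf-\av{\vf}{Q})}{Q}\leq B_\Phi+O(\eps)$, for every $R$.

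\paragraph{The case of large cubes.} Let $\ell(Q)>r$. Apart from a portion that tends to zero as $R\to\infty$, the cube $Q$ is a union of cubes of side $1/R$, each lying in one box. Hence, uniformly in such $Q$, the distribution of $\vf|_Q$ tends to the average over $x\in Q$ of the images of $\mu_S$ under $y\mapsto m_S+\chi_S(x)(y-m_S)$. This measure has the same mean as $\av{\mu}{Q}$. By \eqref{Damping} and \eqref{StepField}, the value of $O_\Phi$ on it is at most $B_\Phi+O(\eps)$.

Thus $[\vf]_\Phi\leq B_\Phi+O(\eps)$ for large $R$. Taking a period cube for $Q$, we also see that $\mu_\vf$ is $O(\eps)$-close to $\av{\nu}{}$.
\end{proof}

A field with two values gives an approximate version of the gluing lemma of~\cite{SZ}.

\begin{Cor}\label{Segment}
If $\mu_0$ and $\mu_1$ are attainable and the segment $[\mu_0,\mu_1]$ lies in $\Om$\textup, then all its points are attainable.
\end{Cor}

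\section{Constructing the field}\label{S3}
For $\alpha=(\alpha_0,\dots,\alpha_K)\in[0,\infty)^{K+1}$, write $|\alpha|=\sum\alpha_k$ and $d\cdot\alpha=\sum d_k\alpha_k$. We think of $\alpha_k$ as a mass placed at depth $d_k$.

\begin{Th}\label{Field}
There exist $n_0,K\in\mathbb N$\textup, numbers $\gamma>0$\textup, $D\geq1$\textup, $d_0,\dots,d_K\in[-D,D]$ with $d_0<0$\textup, and a continuous periodic map $a\colon\R^{n_0}\to[0,\infty)^{K+1}$ with mean $\bar a$ such that
\begin{enumerate}[1\textup)]
\item $|\bar a|=1$\textup, $d\cdot\bar a=\frac12$\textup, and $\sum d_k^2\bar a_k=\frac13-\gamma$\textup;
\item for every cube $Q$\textup, the vector $\alpha=\av{a}{Q}$ satisfies
\begin{equation}\label{Good}
2\,d\cdot\alpha\leq|\alpha|^2+\gamma/10;
\end{equation}
\item for every $x$\textup, either $d\cdot a(x)\leq0$ or $a_0(x)\geq2D$.
\end{enumerate}
\end{Th}

The logarithm corresponds to depths spread uniformly over $[0,1]$, whose second moment is $\frac13$. So $\gamma$ is the gain. The third property serves only to make the values of the resulting field attainable.

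All trigonometric polynomials below have frequencies in $\pi\mathbb Q$ in each variable, so they are periodic. We will repeatedly use two facts. The average over a cube of a product of functions of disjoint groups of variables is the product of the averages. If $Q$ has center $x_Q$ and side $t$, then
\begin{equation}\label{Wave}
\av{\cos(\xi\cdot x)}{Q}=\cos(\xi\cdot x_Q)\prod_i\sinc\frac{\xi_it}2,\qquad\sinc u=\frac{\sin u}u.
\end{equation}

\subsection{Resonance}
\begin{Le}\label{Waves}
Let $b$ be a real polynomial whose roots are all rational and include $\pm1$. For every small rational $\delta>0$\textup, there are real trigonometric polynomials $f,g$ of $2\deg b$ variables\textup, with mean zero\textup, such that the following holds. If $\ell(Q)=1+\delta\tau$ and $|\tau|\leq1$\textup, then for some real $\vartheta=\vartheta(Q)$\textup,
\begin{equation*}
\av{f}{Q}=b(\tau)\cos\vartheta+O(\delta),\qquad\av{g}{Q}=\tfrac12b^2(\tau)\cos2\vartheta+O(\delta),
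\end{equation*}
with constants depending on $b$ only. Both averages are exactly zero when $\tau=\pm1$.
\end{Le}

\begin{proof}
Let $\tau_i$ be the roots, counted with multiplicity. Put $\xi_i=\pi/(1+\delta\tau_i)$ and $\Theta(x,x')=\sum_i\xi_i(2x_i+x_i')$. For $t=1+\delta\tau$ we have $\xi_it=\pi(1+\delta(\tau-\tau_i)+O(\delta^2))$. By \eqref{Wave}, the pair $(x_i,x_i')$ contributes to the averages of $\cos\Theta$ and $\cos2\Theta$ the respective factors
\begin{align*}
\sinc(\xi_it)\sinc(\xi_it/2)&=-\tfrac2\pi\delta(\tau-\tau_i)+O(\delta^2),\\
\sinc(2\xi_it)\sinc(\xi_it)&=-\delta^2(\tau-\tau_i)^2+O(\delta^3).
\end{align*}
Both vanish at $\tau=\tau_i$. Take suitable multiples of $\cos\Theta$ and $\cos2\Theta$ for $f$ and $g$, and the value of $\Theta$ at the center of $Q$ for $\vartheta$.
\end{proof}

Consider the function
\begin{equation*}
P(y)=\tfrac14y^3(1+y)^2\sinc^8y.
\end{equation*}
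It satisfies $P(y)\leq y_+^2$ on $\R$. It is entire of exponential type and is $O(|y|^{-3})$ on the real line. Hence $P(y)=\int\hat P(\lambda)e^{i\lambda y}\,d\lambda$ with $\hat P$ continuous and compactly supported. Put
\begin{equation*}
P(y,v)=\int\hat P(\lambda)e^{i\lambda y+\lambda^2(v-1)/2}\,d\lambda,\qquad P_0=P(0,0).
\end{equation*}
The number $P_0$ is the mean of $P$ with respect to the standard Gaussian measure. The even part of $P$ is $\frac12y^4\sinc^8y$, so $P_0>0$. The function $P(y,v)$ is Lipschitz on $\R\times[0,1]$ and $P(y,1)=P(y)$. Thus, for some $C_0>0$,
\begin{equation}\label{Pbound}
P(y,v)\leq(y-u)_+^2+C_0|u|+C_0(1-v),\qquad y,u\in\R,\ v\in[0,1].
\end{equation}

\begin{Le}\label{Cloud}
Let $v(\tau)=(1-\tau^2)^2$\textup, let $H$ be a Lipschitz function on $[-1,1]$\textup, and let $\eps>0$. There are $r\in\mathbb N$\textup, $\delta\in(0,1)$\textup, and real trigonometric polynomials $f,g$ on $\R^r$ with mean zero such that the following holds. If $\ell(Q)=1+\delta\tau$\textup, $|\tau|\leq1$\textup, and $y=\av{f}{Q}$\textup, then
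\begin{equation*}
\big|\av{g}{Q}-2H(\tau)y-P(y,v(\tau))+P_0\big|\leq\eps.
\end{equation*}
Moreover\textup, $\av{f}{Q}=\av{g}{Q}=0$ when $\tau=\pm1$.
\end{Le}

\begin{proof}
Extend $H$ to a Lipschitz function on $\R$. For large $N$ and integers $|j|\leq2N$, let
\begin{equation*}
b_j(\tau)=c_N(1-\tau^2)\Big(1-\frac{(\tau-j/N)^2}9\Big)^N,\qquad c_N^2=\frac23\sqrt{\frac2{\pi N}}.
\end{equation*}
On $[-1,1]$ we have $|b_j(\tau)|\leq c_Ne^{-N(\tau-j/N)^2/9}$. Comparing sums with Gaussian integrals, we get, uniformly on $[-1,1]$,
\begin{equation}\label{Sums}
\tfrac12\sum_jb_j^2\to v,\qquad\sum_j|b_j|^3=O(N^{-1/4}),\qquad\sum_j|\tau-j/N|\,|b_j(\tau)|=O(N^{-1/4}).
\end{equation}
Apply Lemma~\ref{Waves} to each $b_j$, with a common $\delta$ and with disjoint groups of variables for different $j$. This gives functions $f_j,g_j$. Define
\begin{gather*}
f=\sum_jf_j,\qquad\Pi_\lambda=\prod_j\Big(1+i\lambda f_j-\frac{\lambda^2}2g_j\Big),\\
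g=2\sum_jH(j/N)f_j+\int\hat P(\lambda)e^{-\lambda^2/2}(\Pi_\lambda-1)\,d\lambda.
\end{gather*}
These $f$ and $g$ are real. They are linear combinations of non-empty products of the functions $f_j,g_j$ with distinct indices. So they have mean zero, and their averages vanish when $\tau=\pm1$.

We will choose $\delta$ after $N$, so the errors $O(\delta)$ of Lemma~\ref{Waves} may be ignored. Then $\av{f_j}{Q}=y_j$ with $|y_j|\leq|b_j|$, and $\av{g_j}{Q}=y_j^2-b_j^2/2$, where $b_j=b_j(\tau)$. For $\lambda\in\supp\hat P$,
\begin{equation*}
\log\Big(1+i\lambda y_j-\frac{\lambda^2}2\Big(y_j^2-\frac{b_j^2}2\Big)\Big)=i\lambda y_j+\frac{\lambda^2b_j^2}4+O(|b_j|^3).
\end{equation*}
By \eqref{Sums}, as $N\to\infty$ and uniformly in $Q$,
\begin{equation*}
\av{\Pi_\lambda}{Q}=e^{i\lambda y+\lambda^2v(\tau)/2}+o(1),\qquad\sum_jH(j/N)y_j=H(\tau)y+o(1).
\end{equation*}
It remains to substitute these into the formula for $g$.
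\end{proof}

The next lemma solves a model problem. The masses are labeled by $s\in[0,A]$. The mass with label $s$ has depth $d(s)$ and density $1+\eta(x,s)$, and we pretend that a cube of side $t(s)$ sees only the labels up to $s$. We need the locally Lipschitz function
\begin{equation}\label{Delta}
\Delta(X,Y,d)=\sup_{m\geq0}\big(Y+2dm-(X+m)^2\big)=Y-2dX+d^2-(X-d)_+^2.
\end{equation}

\begin{Le}\label{Schedule}
There exist $r\in\mathbb N$\textup, $A>0$\textup, a Lipschitz function $d\colon[0,A]\to\R$\textup, a non-decreasing Lipschitz function $t\colon[0,A]\to(0,\infty)$\textup, and a function $\eta\colon\R^r\times[0,A]\to[-1,1]$ with the following properties. The function $\eta(\cdot,s)$ is a linear combination of two fixed trigonometric polynomials with mean zero\textup, with bounded piecewise continuous coefficients. Next\textup,
\begin{equation}\label{Gain}
\int_0^Ad(s)\,ds=\frac{A^2}2,\qquad\int_0^Ad^2(s)\,ds<\frac{A^3}3.
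\end{equation}
Finally\textup, the quantities
\begin{equation*}
X(Q,s)=\int_0^s\big(1+\av{\eta(\cdot,s')}{Q}\big)\,ds',\qquad Y(Q,s)=\int_0^s2d(s')\big(1+\av{\eta(\cdot,s')}{Q}\big)\,ds'
\end{equation*}
satisfy $X(Q,A)=A$ and $Y(Q,A)=A^2$ for every cube $Q$\textup, and
\begin{equation}\label{Ray}
\Delta\big(X(Q,s),Y(Q,s),d(s)\big)\leq0\qquad\text{whenever }\ell(Q)=t(s).
\end{equation}
\end{Le}

\begin{proof}
Let $\kappa>0$ be small. Take smooth $\chi_1,\chi_2\colon\R\to[0,1]$, where $\chi_1$ is supported in $[2\kappa,1-2\kappa]$ and equals $1$ on $[3\kappa,1-3\kappa]$, while $\chi_2$ is supported in $[0,1]$ and equals $1$ on $[\kappa,1-\kappa]$. Put
\begin{equation*}
W=(C_0+P_0/4)\chi_1-C_0\chi_2^2,
\end{equation*}
and fix $\kappa$ so that $\int W>0$. Let $\tau(z)$ be continuous and piecewise linear, equal to $-1$ for $z\leq\kappa$ and to $1$ for $z\geq1-\kappa$, and strictly increasing in between. Choose it so close to zero on $[2\kappa,1-2\kappa]$ that $C_0(1-v(\tau))\leq P_0/4$ there. Then $W+C_0(1-v(\tau))\leq P_0/2$ on $[\kappa,1-\kappa]$.

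Put $u=W'/(2\Lambda)$. We fix $\Lambda$ so large that $\int(W-u^2)>0$ and
\begin{align}
W+u^2+C_0|u|+C_0(1-v(\tau))&\leq3P_0/4&&\text{on }[\kappa,1-\kappa],\label{Inside}\\
W+u^2&\leq0&&\text{outside }[\kappa,1-\kappa].\label{Outside}
\end{align}
The last condition can be met because $W=-C_0\chi_2^2$ and $u=-C_0\chi_2\chi_2'/\Lambda$ outside $[\kappa,1-\kappa]$. Define a Lipschitz function $H$ on $[-1,1]$ by $H(\tau(z))=\Lambda z+u(z)$, $z\in[\kappa,1-\kappa]$. Lemma~\ref{Cloud} with $\eps=P_0/4$ provides $r,\delta,f,g$.

\paragraph{The choice of $d$, $t$, and $\eta$.} Let $T$ be large and $A=2T+\Lambda$. Writing $s=T+\Lambda z$, put
\begin{equation*}
d(s)=s+u(z),\qquad t(s)=1+\delta\tau(z).
\end{equation*}
Then $\int_0^s2d=s^2+W(z)$. Integration by parts gives $\int_0^Ad^2=A^3/3-\Lambda\int(W-u^2)$, so \eqref{Gain} holds.

Let $\eta=0$ for $s\in[T,T+\Lambda]$. On the two remaining intervals, where $d(s)=s$, let $\eta$ be affine in $s$ and satisfy
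\begin{equation*}
\int_0^T\eta\,ds=-\int_{T+\Lambda}^A\eta\,ds=f,\qquad\int_0^T2s\eta\,ds=-\int_{T+\Lambda}^A2s\eta\,ds=2Tf+g.
\end{equation*}
Both intervals have length $T$, the prescribed integrals are $O(1)$, and the prescribed first moments are $O(T)$. So $\eta=O(1/T)$, and we fix $T$ such that $|\eta|\leq1$. Clearly $X(Q,A)=A$ and $Y(Q,A)=A^2$.

\paragraph{Verification of \eqref{Ray}.} Let $\ell(Q)=t(s)$. If $z\notin[\kappa,1-\kappa]$, then $\tau=\pm1$, so all the averages of $\eta$ over $Q$ vanish. Hence $X=s$, $Y=s^2+W$, and $\Delta\leq W+u^2\leq0$ by \eqref{Outside}.

Let $z\in[\kappa,1-\kappa]$ and $y=\av{f}{Q}$. Since $T+H(\tau)=d(s)$, we have $X=s+y$ and
\begin{equation*}
Y=s^2+W+2Ty+\av{g}{Q}\leq s^2+W+2d(s)y+P(y,v(\tau))-3P_0/4.
\end{equation*}
Therefore $\Delta\leq W+u^2+P(y,v(\tau))-(y-u)_+^2-3P_0/4$. This is non-positive by \eqref{Pbound} and \eqref{Inside}.
\end{proof}

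\subsection{Thresholds}
\begin{Le}\label{Threshold}
Let $0<t_-<t_+$ and $\eps\in(0,1)$. In some dimension there are non-negative trigonometric polynomials $\rho,\zeta$ with $\av{\rho}{}=1$ and $\av{\zeta}{}=\eps$ such that every cube $Q$ with $\av{\zeta}{Q}\leq1/\eps$ satisfies
\begin{equation*}
|\av{\rho}{Q}-1|\leq\eps\quad\text{if }\ell(Q)\geq t_+,\qquad\av{\rho}{Q}\leq\eps\quad\text{if }\ell(Q)\leq t_-.
\end{equation*}
\end{Le}

\begin{proof}
Take $\xi\in\pi\mathbb Q$ with $0<\xi t_+\leq\pi/4$ and put $S(t)=\sinc(\xi t)$, $S_\pm=S(t_\pm)$. Then $S_->S_+>0$. For $t\geq t_+$ we have $|S(t)|\leq S_+$. For $t\leq t_-$ we have $S(t)\geq S_-$ and $S(2t)\geq\frac12$. We choose a large integer $r$ and then a much larger integer $M$. Put
\begin{equation*}
\kappa=(S_-/S_+)^{r/2},\qquad\beta=M^{-1/2}(S_-S_+)^{-r/2},
\end{equation*}
so that $\kappa$ is large and $\kappa\beta\leq\frac12$. On $\R^{rM}$, with coordinates $z_{ij}$, let $\Theta_j=2\xi\sum_{i=1}^rz_{ij}$ and
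\begin{equation*}
\rho_\lambda=\prod_{j=1}^M(1+\lambda\cos\Theta_j),\qquad\tilde\rho=\prod_{j=1}^M\big(1-\tfrac14\cos2\Theta_j\big).
\end{equation*}
These products have mean one. Define
\begin{equation*}
\rho=\rho_\beta,\qquad\zeta=\tfrac\eps4\big(\rho_{\kappa\beta}+\rho_{-\kappa\beta}+\rho_{\beta/2}+\tilde\rho\big).
\end{equation*}
Let $\av{\zeta}{Q}\leq1/\eps$. Then the logarithm of the average over $Q$ of each of the four products in $\zeta$ is at most $L=\log(4/\eps^2)$. Let $t=\ell(Q)$, $u=\beta S^r(t)$, and let $c_j$ be the value of $\cos\Theta_j$ at the center of $Q$. By \eqref{Wave},
\begin{equation*}
\av{\rho_{\lambda\beta}}{Q}=\prod_j(1+\lambda uc_j),\qquad\av{\tilde\rho}{Q}=\prod_j\big(1+\tfrac14S^r(2t)(1-2c_j^2)\big).
\end{equation*}
Recall that $x-x^2\leq\log(1+x)\leq x$ for $|x|\leq\frac12$.

\paragraph{The case $t\geq t_+$.} Here $Mu^2\leq\kappa^{-2}$, so
\begin{equation*}
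L\geq\log\av{\rho_{\pm\kappa\beta}}{Q}\geq\pm\kappa u\sum_jc_j-1.
\end{equation*}
Hence $|\log\av{\rho}{Q}|\leq|u\sum c_j|+Mu^2\leq(L+1)\kappa^{-1}+\kappa^{-2}$, which is small when $r$ is large.

\paragraph{The case $t\leq t_-$.} Here $Mu^2\geq\kappa^2$. If $\sum c_j^2\leq M/4$, then
\begin{equation*}
\log\av{\tilde\rho}{Q}\geq\tfrac18MS^r(2t)-\tfrac1{16}MS^{2r}(2t)\geq2^{-r-4}M,
\end{equation*}
which exceeds $L$ when $M$ is large. So $\sum c_j^2>M/4$. For $|x|\leq\frac12$ we have $(1+x/2)^2\geq(1+x)e^{x^2/8}$. Therefore
\begin{equation*}
\log\av{\rho}{Q}\leq2\log\av{\rho_{\beta/2}}{Q}-\frac{u^2}8\sum_jc_j^2\leq2L-\frac{\kappa^2}{32},
\end{equation*}
which is less than $\log\eps$ when $r$ is large.
\end{proof}

\subsection{End of proof of Theorem~\ref{Field}}
Fix the objects of Lemma~\ref{Schedule} and let $K$ be large. The implied constants below do not depend on $K$. Put
\begin{equation*}
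s_k=kA/K,\qquad t_k=t(s_k)+k/K^2,\qquad k=0,\dots,K.
\end{equation*}
The numbers $t_k$ strictly increase. For $k\geq1$, let $\rho_k(z_k)$ and $\zeta_k(z_k)$ be given by Lemma~\ref{Threshold} with $t_-=t_{k-1}$, $t_+=t_k$, and $\eps=K^{-2}$. Here $x,z_1,\dots,z_K$ are disjoint groups of variables, and $n_0$ is the total number of variables. Define
\begin{align*}
d_0&=-1,&a_0&=\frac1K+\sum_{k=1}^K\zeta_k(z_k),\\
d_k&=d(s_k),&a_k&=\rho_k(z_k)\int_{s_{k-1}}^{s_k}(1+\eta(x,s))\,ds,\qquad k\geq1.
\end{align*}
Then $\bar a_0=2/K$ and $\bar a_k=A/K$ for $k\geq1$. Hence, up to errors $O(1/K)$,
\begin{equation}\label{Moments}
|\bar a|=A,\qquad d\cdot\bar a=\frac{A^2}2,\qquad\sum_kd_k^2\bar a_k=\int_0^Ad^2(s)\,ds.
\end{equation}

\paragraph{Averages over cubes.} We claim that $\alpha=\av{a}{Q}$ always satisfies
\begin{equation}\label{Almost}
2\,d\cdot\alpha-|\alpha|^2\leq O(1/K).
\end{equation}
If $\alpha_0>K^2$, then $|\alpha|\geq2\max|d_k|$ and the left-hand side is non-positive. Otherwise $\av{\zeta_k}{Q}\leq K^2$ for all $k$, so Lemma~\ref{Threshold} applies to every $\rho_k$. We may now replace $\alpha_0$ with zero, since this increases the left-hand side of \eqref{Almost}.

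If $\ell(Q)\leq t_0$, then $|\alpha|=O(K^{-2})$. If $\ell(Q)\geq t_K$, then $|\alpha|$ and $2\,d\cdot\alpha$ are within $O(1/K)$ of $X(\cdot,A)=A$ and $Y(\cdot,A)=A^2$. In both cases \eqref{Almost} follows.

Let $t_{k-1}\leq\ell(Q)\leq t_k$. Up to $K^{-2}$, the average $\av{\rho_j}{Q}$ equals $1$ for $j<k$ and $0$ for $j>k$. Let $Q'\subset\R^r$ be the cube of side $t(s_k)=\ell(Q)+O(1/K)$ concentric with the projection of $Q$. Then
\begin{equation*}
\sum_{j\ne k}\alpha_j=X(Q',s_k)+O(1/K),\qquad2\sum_{j\ne k}d_j\alpha_j=Y(Q',s_k)+O(1/K).
\end{equation*}
We have no upper bound for $\alpha_k$, but none is needed: \eqref{Almost} follows from \eqref{Ray} and \eqref{Delta} with $m=\alpha_k$.

\paragraph{Values at points.} Suppose $a_0\leq K^2$ at some point. Then all $\zeta_k<K^2$ there. Lemma~\ref{Threshold}, applied to cubes shrinking to the point, gives $\rho_k\leq K^{-2}$. Since $a_0\geq1/K$, at every point
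\begin{equation}\label{Points}
\text{either}\quad a_0>K^2\quad\text{or}\quad\sum_{k\geq1}a_k\leq\frac{2A}Ka_0.
\end{equation}

\paragraph{Normalization.} Replace $a$ with $a/|\bar a|$ and each $d_k$ with $d_k/A+\epsilon$, where $\epsilon=O(1/K)$ is chosen to make $d\cdot\bar a=\frac12$. The new depths are bounded by some $D\geq1$ independent of $K$, and $d_0\to-1/A$. Define $\gamma$ by property~1). By \eqref{Moments} and \eqref{Gain}, it tends to a positive limit as $K\to\infty$.

The bound \eqref{Almost} persists. Indeed, when $|\alpha|\leq2D$, the new left-hand side is $A^{-2}$ times the old one plus $O(1/K)$, and when $|\alpha|>2D$ it is negative. So property~2) holds for large $K$. Property~3) follows from \eqref{Points} for large $K$.\qed

\section{Proof of Theorem~\ref{Main}}\label{S4}
Fix the objects of Theorem~\ref{Field}. The implied constants in this section depend on them only. For small $\sigma>0$, put
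\begin{equation*}
\theta_\sigma=1-e^{-\sigma},\qquad\epsilon_\sigma=1+\frac\sigma2-\frac\sigma{\theta_\sigma}=O(\sigma^2),\qquad y_k=-1-\sigma d_k+\epsilon_\sigma.
\end{equation*}
For a probability measure $\nu$ with mean zero and $\alpha\in[0,\infty)^{K+1}$ with $\theta_\sigma|\alpha|\leq1$, define
\begin{equation*}
M_\sigma(\nu,\alpha)=(1-\theta_\sigma|\alpha|)\nu+\theta_\sigma\sum_k\alpha_k\delta_{y_k}.
\end{equation*}
By the choice of $\epsilon_\sigma$, the measure $M_\sigma(\nu,\bar a)$ has mean $-\sigma$. Let $T_\sigma\nu$ be its translate by $\sigma$, which has mean zero. For small $h>0$, define
\begin{equation*}
\nu_0=\delta_0,\qquad\nu_{N+1}=\tfrac12\big(T_h\nu_N+T_{\sqrt2h}\nu_N\big).
\end{equation*}
Using two incommensurable steps spreads the gain evenly along the line. This matters for $\Phi(y)=|y|$.

We compare measures through their potentials $U_\mu(y)=\int(x-y)_+\,d\mu(x)$. The potential $\Ulog$ of $\mlog$ equals $e^{-y-1}$ for $y\geq-1$ and $-y$ for $y\leq-1$.

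\begin{Le}\label{Renewal}
There is $z_0>0$ such that for all small $h$ the functions $U_{\nu_N}$ increase with $N$ and
\begin{equation*}
\tfrac12\Ulog(y)\leq\lim_{N\to\infty}U_{\nu_N}(y)\leq\big(1-\tfrac12\gamma h^2\big)\Ulog(y),\qquad y\geq-1+z_0h.
\end{equation*}
\end{Le}

\begin{proof}
The measure $T_\sigma\mlog$ is obtained from $\mlog$ by replacing its restriction to $[-1,-1+\sigma]$ with $\theta_\sigma\sum\bar a_k\delta_{\sigma+y_k}$, which has the same mass and mean. So $G_\sigma=U_{T_\sigma\mlog}-\Ulog$ vanishes outside an $O(\sigma)$-neighborhood of $-1$, and
\begin{equation*}
G_\sigma(-1+\sigma z)=\sigma^2\big(g(z)+O(\sigma)\big),\qquad g(z)=\sum_k\bar a_k(1-d_k-z)_+-\int_0^1(x-z)_+\,dx.
\end{equation*}
By property~1), the continuous function $g$ has compact support, and
\begin{equation*}
\int g=\frac12\Big(\sum_k\bar a_k(1-d_k)^2-\frac13\Big)=-\frac\gamma2.
\end{equation*}
For any $\nu$ we have $(U_{T_\sigma\nu}-\Ulog)(y)=e^{-\sigma}(U_\nu-\Ulog)(y-\sigma)+G_\sigma(y)$. Let the random variable $\omega$ take the values $1$ and $\sqrt2$ with equal probabilities, and put
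\begin{equation*}
Z_N(z)=h^{-2}e^{hz}(U_{\nu_N}-\Ulog)(-1+hz).
\end{equation*}
Then
\begin{equation*}
Z_{N+1}(z)=\E Z_N(z-\omega)+g_h(z),\qquad g_h=g_*+O(h),\qquad g_*(z)=\E\omega^2g(z/\omega),
\end{equation*}
where $g_h$ and $g_*$ are supported in a bounded interval independent of $h$.

Jensen's inequality gives $Z_0\leq Z_1$, so $Z_N$ increases with $N$. Let $S_j$ be the sum of $j$ independent copies of $\omega$. Since $Z_0=0$ on $(-\infty,0]$,
\begin{equation*}
\lim_NZ_N(z)=\sum_{j\geq0}\E g_h(z-S_j)=\sum_{j\geq0}\E g_*(z-S_j)+O(h).
\end{equation*}
The error is uniform in $z$, because $\omega\geq1$ and so boundedly many of the points $z-S_j$ lie in the supports. The distribution of $\omega$ is non-arithmetic, and $g_*$ is continuous with compact support. By the key renewal theorem \cite[Chapter~XI.1]{Feller}, as $z\to+\infty$ the last sum tends to
\begin{equation*}
\frac{\int g_*}{\E\omega}=-\frac\gamma2\,\frac{\E\omega^3}{\E\omega}<-\frac\gamma2.
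\end{equation*}
It remains to note that $U_{\nu_N}(y)=(1+h^2Z_N(z))\Ulog(y)$ for $y=-1+hz$, $z\geq0$.
\end{proof}

\begin{Le}\label{Mixtures}
If $h$ is sufficiently small\textup, there is $c>0$ such that
\begin{equation*}
O_\Phi\big(M_\sigma(\nu_N,\alpha)\big)\leq O_\Phi(\mlog)-2c
\end{equation*}
for all $\Phi\in\F$\textup, all $N$\textup, both $\sigma\in\{h,\sqrt2h\}$\textup, and all $\alpha$ that satisfy \eqref{Good} and $\theta_\sigma|\alpha|\leq1$.
\end{Le}

\begin{proof}
Let $\mu=M_\sigma(\nu_N,\alpha)$ and $\theta=\theta_\sigma|\alpha|$. The mean $m$ of $\mu$ is non-positive and equals $-\theta+O(h)$. More precisely, by \eqref{Good} and $\theta_\sigma^2\leq2h^2$,
\begin{equation*}
-m=\theta+\theta_\sigma^2\,d\cdot\alpha+O(\theta h^2)\leq\theta+\frac{\theta^2}2+\frac{\gamma h^2}{10}+O(\theta h^2).
\end{equation*}
We have $1-\theta\leq\exp(-\theta-\theta^2/2-\theta^3/3)$ and $O(\theta h^2)-\theta^3/3\leq O(h^3)$. Therefore
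\begin{equation}\label{Factor}
(1-\theta)e^{-m}\leq\exp\big(\gamma h^2/10+O(h^3)\big).
\end{equation}

Choose an interval $L=[-1-Ch,-1+Ch]$ that contains all the points $y_k$, for both values of $\sigma$, and the point $-1+z_0h$. By induction, $\nu_N$ and $\mu$ have no mass to the left of $L$. We compare $U_\mu$ with $V(y)=\Ulog(y-m)$. For $y\leq\min L$ we have $U_\mu(y)=m-y\leq V(y)$. For $y\geq\max L$, Lemma~\ref{Renewal} and \eqref{Factor} give
\begin{equation}\label{Right}
U_\mu(y)=(1-\theta)U_{\nu_N}(y)\leq(1-\theta)e^{-m}\big(1-\tfrac12\gamma h^2\big)V(y)\leq\big(1-\tfrac14\gamma h^2\big)V(y).
\end{equation}

Suppose $\theta\leq\frac12$. Then $L-m\subset[-2,-\frac14]$. The function $U_\mu$ is convex, $0\leq V''\leq1$, and $U_\mu\leq V$ at both ends of $L$. Hence $U_\mu\leq V+O(h^2)$ on $L$.

Suppose $\theta>\frac12$. Then $(1-\theta)e^{-m}\leq\frac12e^{1/2}+O(h)\leq0.9$, so $U_\mu\leq0.9V$ for $y\geq\max L$ by \eqref{Right}. Both functions are $1$-Lipschitz and $V\geq\frac13$ on $L$. Hence $U_\mu\leq0.95V$ for all $y\geq\min L$, and in particular for $y\geq m$.

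In both cases there is an interval $J\subset[-2,-\frac14]$ of length $2Ch$ such that
\begin{equation*}
U_\mu(y+m)-\Ulog(y)\leq O(h^2)\chi_J(y)-\tfrac14\gamma h^2\,\Ulog(y)\chi_{[0,\infty)}(y),\qquad y\in\R.
\end{equation*}
The integral of the left-hand side against the measure $\Phi''$ equals $O_\Phi(\mu)-O_\Phi(\mlog)$. By admissibility, $\Phi''(J)\to0$ uniformly in $J$ as $h\to0$, whereas $\int_{[0,\infty)}\Ulog\,d\Phi''>0$. The lemma follows.
\end{proof}

\begin{proof}[End of proof of Theorem~\ref{Main}]
Fix $h$ so small that both lemmas hold and $1/\theta_\sigma>\max(2D,\sup|a|)$ for $\sigma\in\{h,\sqrt2h\}$. Use Section~\ref{S2} with $n=n_0$ and $B_\Phi=O_\Phi(\mlog)-2c$. We show by induction that each $\nu_N$ is attainable. For $N=0$ it suffices to know that $\delta_0\in\Om$, which is the case $\alpha=0$ of Lemma~\ref{Mixtures}.

Assume $\nu_N$ is attainable. Fix $\sigma$ and write $M(\alpha)=M_\sigma(\nu_N,\alpha)$; this is an affine function of $\alpha$. Condition \eqref{Good} holds whenever $d\cdot\alpha\leq0$ or $|\alpha|\geq2D$. So Lemma~\ref{Mixtures} and Corollary~\ref{Segment} show that $M(\alpha)$ is attainable in each of the following cases.
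\begin{enumerate}[(i)]
\item $|\alpha|=1/\theta_\sigma$. These measures form a simplex in $\Om$ whose vertices are delta measures.
\item $d\cdot\alpha\leq0$. The point $\alpha$ lies on a segment from $0$ to a point of type~(i), and $d\cdot\alpha\leq0$ along this segment.
\item $\alpha_0\geq2D$. The point $(\alpha_0,0,\dots,0)$ is of type~(ii). The point $\alpha$ lies on a segment from it to a point of type~(i), and $|\alpha|\geq2D$ along this segment.
\end{enumerate}
By property~3), all values of the field $x\mapsto M(a(x))$ are attainable. By property~2) and Lemma~\ref{Mixtures}, its averages $M(\av{a}{Q})$ lie in $\Om$. Lemma~\ref{Gluing} shows that $M(\bar a)$, and hence $T_\sigma\nu_N$, is attainable. The measures $T_h\nu_N$ and $T_{\sqrt2h}\nu_N$ have the same mean, so each $O_\Phi$ is affine on the segment between them. By Corollary~\ref{Segment}, $\nu_{N+1}$ is attainable.

Finally, Lemma~\ref{Renewal} and monotone convergence give
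\begin{equation*}
\int e^y\,d\nu_N(y)=\int e^yU_{\nu_N}(y)\,dy\to\infty.
\end{equation*}
To obtain $\vf_N$, take a function that attains $\nu_N$ up to a sufficiently small $\eps_N\leq c$ and subtract its mean.
\end{proof}

\section{Proofs of Theorems~\ref{BMOTheorem} and~\ref{ApTheorem}}\label{S5}
It suffices to consider $n=n_0$.

\begin{proof}[Proof of Theorem~\ref{BMOTheorem} and Corollary~\ref{Rearr}]
Apply Theorem~\ref{Main} to $\Phi(y)=|y|^p$. By \eqref{OneDim}, there is $b<C_p(1)$ such that $\|\vf_N\|_{p,\R^n}\leq b$ for all $N$. If \eqref{JN} held with some $C_2>b$, the means $\av{e^{\vf_N}}{}$ would be bounded. So $C_p(n)\leq b$.

Similarly, suppose the rearrangements of all the $\vf_N$, restricted to period cubes, had seminorm at most $b$. Then the sharp John--Nirenberg inequality on an interval would bound $\av{e^{\vf_N}}{}$. This proves the corollary.
\end{proof}

\begin{Rem}
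The integral form of the inequality fails for a single function\textup: there is $\psi$ with $\|\psi\|_{p,\R^n}<C_p(1)$ and $\int_{[0,1]^n}e^\psi=\infty$.
\end{Rem}

\begin{proof}
Fix $b'\in(b,C_p(1))$. Choose cubes $Q_k\subset[0,1]^n$, $k\geq1$, such that $\ell(Q_k)$ is at most $2^{-p-k}$ times the $\ell^\infty$-distance from $Q_k$ to the other cubes. Let $\psi_k(x)=\chi_k(x)\vf_{N_k}(R_kx)$, where $\chi_k$ is a cut-off function in $Q_k$ as in the proof of Lemma~\ref{Gluing}. Choose first $N_k$ and then $R_k$ large. By that proof, $\|\psi_k\|_{p,\R^n}\leq b'$, $\av{|\psi_k|^p}{Q_k}^{1/p}\leq b'$, and $\int_{Q_k}e^{\psi_k}\geq1$. Put $\psi=\sum\psi_k$. If a cube $Q$ meets at least two of the $Q_k$, then $\av{|\psi|^p}{Q}^{1/p}\leq b'/2$. Hence $\|\psi\|_{p,\R^n}\leq b'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ApTheorem}]
Let $\Phi_s(y)=e^{sy}$, so that $O_{\Phi_s}(\mlog)=e^{-s}/(1-s)$ for $s<1$. For any $\vf$,
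\begin{equation*}
[e^{s\vf}]_{A_p}\leq[\vf]_{\Phi_s}[\vf]_{\Phi_{-s/(p-1)}}^{p-1},\qquad[e^{s\vf}]_{A_\infty}=[\vf]_{\Phi_s}.
\end{equation*}
Let $\beta$ solve \eqref{beta} and fix $\beta_1\in(\beta,1)$. Apply Theorem~\ref{Main} to the functions $\Phi$ that occur above for $s=\beta$ and $s=\beta_1$. We get
\begin{equation*}
\sup_N[e^{\beta\vf_N}]_{A_p}<C,\qquad\sup_N[e^{\beta_1\vf_N}]_{A_p}<\infty.
\end{equation*}
By H\"older's inequality, $\log[e^{s\vf}]_{A_p}$ is convex in $s$. So there is $s\in(\beta,1)$ such that all the weights $w_N=e^{s\vf_N}$ satisfy $[w_N]_{A_p}\leq C$. Since $\vf_N$ has mean zero, $\av{w_N}{}\leq[w_N]_{A_\infty}\leq C$. On the other hand, $\av{w_N^{1/s}}{}\to\infty$. Thus $q(p,C,n)\leq1/s<1/\beta$.
\end{proof}

\appendix
\section{Rearrangements on the square}
We prove Proposition~\ref{Square}. For the class $A_1$, a two-dimensional example of this kind is due to Bojarski, Sbordone, and Wik~\cite{BSW}.

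It suffices to treat $n=2$. Let $E=[0,\frac25]^2\cup[\frac35,1]^2$. Fix a small $r>0$, let $F_1=[0,r]^2$ and $F_2=[1-r,1]^2$, and let $F_0$ be the square of side $r$ centered at $(\frac12,\frac12)$. For $\eps>0$, put
\begin{equation*}
\vf=\chi_E+\eps\chi_{F_0\cup F_1\cup F_2}.
\end{equation*}
Consider a set in which $E$, $F_1\cup F_2$, and $F_0$ occupy the portions $\theta$, $\theta_1$, and $\theta_0$. When $\eps=0$, the mean of $|\vf-m|^p$ over this set, where $m$ is the mean of $\vf$ over it, equals $\theta(1-\theta)(\theta^{p-1}+(1-\theta)^{p-1})$. For $p\in[1,2]$ this is at most $2^{-p}(1-(2\theta-1)^2)$, with equality at $\theta=\frac12$. The perturbation changes it by $O(\eps)$. When $|\theta-\frac12|\leq0.01$, the change equals
\begin{equation}\label{Variation}
p2^{1-p}(\theta_1-\theta_0)\eps+O\big(\eps|2\theta-1|+\eps^2\big).
\end{equation}

Let $Q\subset[0,1]^2$ be a square with $|\theta-\frac12|\leq0.01$. We claim that $\theta_1\leq\theta_0$. By symmetry we may assume that $Q$ meets $F_1$. If $\ell(Q)\leq0.55$, then $\theta\geq(0.4/0.55)^2-O(r)>0.51$. If $\ell(Q)\geq0.9$, then $\theta\leq0.32/0.81<0.49$. So $0.55<\ell(Q)<0.9$, and $Q$ contains $F_0$ and misses $F_2$. This proves the claim. It follows that $\|\vf\|_{p,[0,1]^2}^p\leq2^{-p}+O(\eps^2)$.

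For $\vf^*$ on the interval $[0,2|E|]$ we have $\theta=\frac12$ and $\theta_1=2\theta_0>0$. By \eqref{Variation}, $\|\vf^*\|_{p,[0,1]}^p\geq2^{-p}+p2^{1-p}\theta_0\eps-O(\eps^2)$. It remains to take $\eps$ small.\qed

\end{document}
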